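\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}

\title{Comment on time-dependent temperature correlators of the anisotropic XY chain: the exact high-frequency tail for random couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact high-frequency tail of the local spin response of the anisotropic XY chain with random couplings, at every positive temperature. The tail is Gaussian, and its constant is determined by two Lyapunov exponents at complex energies. At the critical field, arbitrarily weak disorder changes this constant by a finite amount.
\end{abstract}

In their comment \cite{IS} on the equal-time formulas of Izergin, Kapitonov and Kitanine \cite{IKK}, Ilinski and Stepanenko recall that the time-dependent temperature correlators of the cyclic anisotropic XY chain were expressed as pfaffians in \cite{IIKMS}, in order to describe the linear response of molecular aggregates. These formulas concern constant couplings, and their size grows with the chain. Here we pass to the more general case of random couplings and evaluate the far wing of the response in the thermodynamic limit.

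Later work on uniform chains has dealt mainly with long real times \cite{IIKS,GFE}. At infinite temperature the autocorrelation of the uniform chain is known in closed form \cite{SJL,CP}. For random chains there are numerical evaluations of pfaffians \cite{DK}, bounds on spatial decay \cite{SW} and renormalization-group results at low frequency \cite{MDH}. High-frequency tails have been studied as a measure of operator growth \cite{Parker}. To our knowledge the exact tail has not been obtained for a random anisotropic XY chain, at any temperature.

Consider
\[
\mathcal H=-\frac12\sum_x\bigl(J_x\sigma^1_x\sigma^1_{x+1}+K_x\sigma^2_x\sigma^2_{x+1}+h_x\sigma^3_x\bigr)
\]
with bounded real couplings, at inverse temperature $0\le\beta<\infty$. The equilibrium state is unique \cite{Araki}, so cyclic and open chains have the same limiting correlators. Put
\[
\langle\sigma^1_0(t)\sigma^1_0\rangle=\int e^{-i\omega t}S(d\omega),\qquad G(s)=\int e^{s\omega}S(d\omega).
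\]
The local absorption is proportional to $(1-e^{-\beta\omega})S(d\omega)$.

We call the chain \emph{random} under the following assumptions. The sequences $(J_x)$ and $(K_x)$ are independent and i.i.d., and their laws have bounded densities and compact supports not containing $0$. The field is either a nonzero constant or a third independent i.i.d.\ sequence with bounded density and compact support. The disorder may be arbitrarily weak or strong.

The one-particle matrix is
\[
(H\psi)_x=A_x\psi_{x+1}+B_x\psi_x+A_{x-1}^T\psi_{x-1},\qquad
A_x=\begin{pmatrix}0&K_x\\J_x&0\end{pmatrix},\quad B_x=h_x\sigma^1 .
\]
Its transfer matrices
\[
T_x(z)=\begin{pmatrix}A_x^{-1}(z-B_x)&-A_x^{-1}\\A_x^T&0\end{pmatrix},\qquad z\in\mathbb C,
\]
are symplectic. Let $L_1(z)\ge L_2(z)\ge0$ be their two largest Lyapunov exponents, and $\gamma=L_1-L_2$. The functions $L_1$ and $L_1+L_2$ are subharmonic \cite{CS}, so
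\[
N=\frac1{2\pi}\nabla^2(L_1+L_2),\qquad \nu=\frac1{2\pi}\nabla^2L_1
\]
are positive measures. We shall see that $N$ is the density of states, of mass $2$, and that $\nu$ is a probability measure on $\mathbb C$. Write $U^\rho(z)=\int\ln|z-z'|\,d\rho(z')$ and $\cE(\rho)=-\int U^\rho d\rho$, and define
\begin{align}
\cQ(\varphi,\chi)&=\int L_2\varphi^2dN+\int\gamma\chi^2d\nu+\cE(\varphi N-\chi\nu)+\cE(\chi\nu),\notag\\
\cA&=\sup\Bigl\{\int E\,\varphi(E)\,dN(E)-\cQ(\varphi,\chi)\Bigr\}.\label{A}
\end{align}
The supremum is over bounded real Borel functions with $\int\varphi\,dN=\int\chi\,d\nu=0$.

\begin{theorem}
For a random chain $0<\cA<\infty$. Almost surely, for every $0\le\beta<\infty$,
\begin{equation}\label{main}
\lim_{s\to\infty}\frac{\ln G(s)}{s^2}=\cA,\qquad
\lim_{\omega\to\infty}\frac{\ln S([\omega,\infty))}{\omega^2}=-\frac1{4\cA}.
\end{equation}
\end{theorem}

\begin{theorem}
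Let $J,K>0$ and $h=J+K$. For the uniform chain, \eqref{main} holds with the constant $\frac12(J^2+K^2)$. For random chains in the same field with $|J_x-J|\le\epsilon$ and $|K_x-K|\le\epsilon$,
\[
\liminf_{\epsilon\to0}\cA\ \ge\ \tfrac12(J+K)^2 .
\]
\end{theorem}

The technique is to write $G$, up to a negligible factor, as a sum over two interacting sets of charges and to find its largest term. The dominant-term method goes back to Lax and Levermore, and to Deift and McLaughlin for the Toda lattice \cite{LL}. Quadratic forms with a single species of charge are familiar from soliton gases and scalar Toda hydrodynamics \cite{El}. The two-species determinant identity below is the one used for Nikishin systems \cite{Nik}. Zariski density and the Thouless formula were applied to the random-field XY chain in \cite{ChS}. The new difficulty is that the second species lives in the complex plane and has complex weights. We must determine these weights and show that they do not cancel.

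We first remove the temperature. For even $n$ let $H_n$ be the restriction of $H$ to $-n/2\le x<n/2$. Let $P$ project onto the sites $x<0$, and put $\tau_n(s)=\det(Pe^{sH_n}P)$, the determinant being taken on the range of $P$. The letter $C$ denotes constants that may change from line to line.

\begin{lemma}\label{temp}
For any bounded couplings there are constants $C_0$ and $C_\beta$ such that $|\ln G(s)-\ln\tau_n(s)|\le C_\beta s$ whenever $s\ge1$ and $n\ge C_0s$.
\end{lemma}

\begin{proof}
In the Majorana operators $a_x=\sigma^1_x\prod_{y<x}\sigma^3_y$ and $b_x=\sigma^2_x\prod_{y<x}\sigma^3_y$, the Hamiltonian of the open chain is quadratic. Its matrix is $H_n$, up to phases of the basis vectors. Conjugation by $\sigma^1_0$ acts as $R=2P'-1$, where $P'$ is $P$ plus the projection onto $a_0$. For quadratic forms $\mathcal X_i$ with matrices $X_i$ one has $(\operatorname{Tr}\prod e^{\mathcal X_i})^2=\det(1+\prod e^{X_i})$ \cite{Klich}. Hence the correlator of the finite chain satisfies
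\[
G_n(s)^2=\det\bigl(1+F(\Omega_n-1)\bigr),
\]
where $F=(1+e^{\beta H_n})^{-1}$ and $\Omega_n=e^{-sH_n/2}Re^{sH_n}Re^{-sH_n/2}$.

At $\beta=0$, since $\det e^{sH_n}=1$, this is $\det\frac12(e^{sH_n}+Re^{sH_n}R)$, the product of two complementary principal minors of $e^{sH_n}$. The two minors are equal, by Jacobi's identity and because $b_x\mapsto-b_x$ reverses the sign of $H_n$. So $G_n=\det(P'e^{sH_n}P')$. Its ratio to $\tau_n$ is a Schur complement and lies between $e^{-s\|H\|}$ and $e^{s\|H\|}$.

The term of order $l\ge1$ in the Taylor series of $\Omega_n$ has norm at most $(2s\|H\|)^l/l!$. It is supported within distance $l+1$ of the origin, and does not depend on $n$ once $n>2l+4$. Choose $C_0$ large and let $n_0$ be the first even integer with $n_0\ge C_0s$. For $n\ge n_0$ the trace norm of $\Omega_n-(\Omega_{n_0}\oplus1)$ is then at most $e^{-2s\|H\|}$. Both matrices are bounded below by $e^{-2s\|H\|}$, and hence so is $1-F+F^{1/2}\Omega F^{1/2}$ for either of them. Therefore
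\[
2\ln G_n=\ln\det F_0+\ln\det(F_0^{-1}-1+\Omega_{n_0})+O(1),
\]
where $F_0$ is the compression of $F$ to the $n_0$ central sites. Since $e^{-\beta\|H\|}\le F_0^{-1}-1\le e^{\beta\|H\|}$, the right side equals $\ln\det(1+\Omega_{n_0})+O(s)$, uniformly in $n$. Use this at the given $\beta$ and at $\beta=0$. The same bound at $2s$ justifies $G_n(s)\to G(s)$.
\end{proof}

From now on the chain is random, and its $n$ sites are relabelled $1,\dots,n$. Let $\Phi_x(z)$ be the $2\times2$ matrix solution of $H\Phi=z\Phi$ with $\Phi_0=0$ and $\Phi_1=1$. Let $(f_x,g_x)$ be the first row of $\Phi_{x+1}$. For even $n$ put
\begin{align*}
p_n(z)&=\det(z-H_n)=\det\Phi_{n+1}(z)\prod_{x\le n}J_xK_x,\\
q_n(z)&=K_1J_2K_3\cdots J_n\,f_n(z).
\end{align*}
These are monic polynomials of degrees $2n$ and $n$, and $\deg g_n<n$. Their coefficients are Laurent polynomials of bounded degree in each coupling.

They factorize when the chain is cut. For even $x$,
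\[
J_xA_x^{-1}=\begin{pmatrix}0&1\\J_x/K_x&0\end{pmatrix}.
\]
Thus $q_n$ is a polynomial in $J_x$, and at $J_x=0$ it is the product of the polynomials $q$ of the blocks $[1,x]$ and $[x+1,n]$, whatever $K_x$ is. At $J_x=K_x=0$ the polynomial $p_n$ factorizes in the same way. We exploit this through an elementary estimate.

\begin{lemma}\label{poly}
Let $F\not\equiv0$ be a polynomial in $J_x^{\pm1}$, $K_x^{\pm1}$ and $h_x$, $x\le n$, of degree at most $d$ in each variable. Then $\operatorname{Var}\ln|F|\le Cnd^2$. The average of $\ln|F|$ over any $l$ of the random variables is at least $\ln|F_0|-Cld$, where $F_0$ is the coefficient of any monomial in these variables.
\end{lemma}

\begin{proof}
For a random coupling $u$, the $L^2$ norm of $\ln|u-\zeta|-\ln\max(1,|\zeta|)$ is bounded uniformly in $\zeta\in\mathbb C$. Factorizing a polynomial in $u$, we see that its log-modulus differs from that of its largest coefficient by at most $Cd$ in $L^2$. Iteration gives the second claim, and the Efron--Stein inequality gives the first.
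\end{proof}

\begin{lemma}\label{lyap}
Put $c=\frac12\E\ln|J_1K_1|$. On $\mathbb C\setminus\{0\}$ the exponents are continuous, $\gamma>0$, and locally uniformly
\begin{equation}\label{thouless}
\frac1n\E\ln|p_n|\to L_1+L_2+2c=U^N,\qquad \frac1n\E\ln|q_n|\to L_1+c=U^\nu .
\end{equation}
The left sides are bounded below on $\mathbb C$, uniformly in $n$. The measures $N$ and $\nu$ have masses $2$ and $1$, no atoms, and finite energies and logarithmic moments.
\end{lemma}

\begin{proof}
Fix $z\ne0$ and a nonzero value $h$ in the support of the field. Then $T_x=\operatorname{diag}(J_x^{-1},K_x^{-1},J_x,K_x)\,T_*$ with $T_*$ fixed, so the transfer matrices are Zariski dense in $\mathbb TT_*$, where $\mathbb T$ is the diagonal symplectic torus. Modulo the Lie algebra of $\mathbb T$, the Lie algebras of $T_*^{\mp1}\mathbb TT_*^{\pm1}$ contain
\[
\begin{pmatrix}0&0\\z-h\sigma^1&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&z-h\sigma^1\\0&0\end{pmatrix}.
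\]
All entries of $z-h\sigma^1$ are nonzero. Decomposing under $\mathbb T$ gives six root vectors, which generate $\mathfrak{sp}_4(\mathbb C)$. So the semigroup of transfer matrices acts strongly irreducibly on $\mathbb C^4$.

Its real Zariski closure contains the real torus, and hence proximal elements. By the Goldsheid--Margulis theorem, a semigroup acting irreducibly on a real vector space has the same proximal dimension as its Zariski closure. Applied to an irreducible real subspace of $\mathbb C^4$, this shows that the semigroup is proximal on $\mathbb C^4$. By the Guivarc'h--Raugi theorem, strong irreducibility and proximality imply $L_1>L_2$. For both theorems see \cite{BQ}.

For $v\ne0$ let $V_r$ be the span of all vectors $T_r\cdots T_1v$. It is $\mathbb T$-invariant and $V_{r+1}\supset T_*V_r$, with equality for large $r$. For large $r$, then, $V_r$ is invariant under the three tori above and is the whole space. The same holds for covectors, and in the five-dimensional irreducible summand of $\wedge^2\mathbb C^4$. Spanning is an open condition in $z$.

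Now $f_n$ is a matrix element of $T_n\cdots T_1$. As a polynomial in the couplings of the first $r$ and last $r$ sites, it therefore has a coefficient of modulus at least $C^{-1}\|T_{n-r}\cdots T_{r+1}\|$. Lemma \ref{poly} gives, locally uniformly in $z\ne0$,
\[
nL_1-C\le\E\ln|f_n|\le\E\ln\|T_n\cdots T_1\| .
\]
So $u_n=\E\ln|q_n|$ satisfies $u_n/n\to L_1+c$. Cutting and Lemma \ref{poly} give $u_{x+y}\ge u_x+u_y-C$ for all $z$ and all even $x,y$, whence $u_n\le n(L_1+c)+C$. Thus the convergence is locally uniform. Since $q_2=z^2-K_1^2+h_1h_2K_1/J_1$, we also get $u_n\ge-Cn$. Each $u_n$ is continuous, because $\ln|q_n(z)|$ is locally bounded in $L^2$. The argument for $p_n$ is the same, using $\wedge^2$ and the monomial $J_1^2K_1^2$ of $p_2$.

The zeros of $p_n$ lie in a fixed real interval, which identifies $N$ and $U^N$. As $z\to\infty$ we have $z^{-1}T_x\to\operatorname{diag}(A_x^{-1},0)$, whose top exponent is $-c$. Upper semicontinuity gives $L_1+c\le\ln|z|+o(1)$. Since $q_n$ is monic, the circular means of $L_1+c$ are at least $\ln|z|$. The Riesz representation now shows that $\nu$ has mass $1$ and a finite logarithmic moment, and that $L_1+c=U^\nu$. Finally, the potentials are bounded below, so the energies are finite and there are no atoms.
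\end{proof}

Let $B$ be the symmetric bilinear form of $\cQ$. By \eqref{thouless}, $L_2-U^N+U^\nu=-c$ and $\gamma+U^N-2U^\nu=0$. Hence for all bounded $\phi_1,\phi_2$,
\begin{equation}\label{null}
B\bigl((1,1),(\phi_1,\phi_2)\bigr)=-c\int\phi_1\,dN,\qquad \cQ(1,1)=-2c .
\end{equation}

We now let $n$ run through the even squares, so that probabilities of order $1/n$ are summable. For rational $\xi\in(0,1]$ put $x=2\lfloor\xi n/2\rfloor$. Counting measures are always divided by $n$, and $T_{(y,y']}=T_{y'}\cdots T_{y+1}$.

\begin{lemma}\label{zeros}
Almost surely the following hold.

(a) Uniformly for $0\le y\le y'\le n$ and for $z$ in compact subsets of $\mathbb C\setminus\{0\}$,
\begin{align*}
\ln\|T_{(y,y']}\|&\le(y'-y)L_1+o(n),\\
\ln\|{\wedge^2}T_{(y,y']}\|&\le(y'-y)(L_1+L_2)+o(n).
\end{align*}

(b) The zero counting measures of $p_x$ and $q_x$ tend to $\xi N$ and $\xi\nu$, and $\ln^+|z|$ is uniformly integrable with respect to them.

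(c) The zeros $\zeta_a$ of $p_xq_x$ are distinct, and
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\frac1{n^2}\sum_{a\ne b}\ln^+\frac{\delta}{|\zeta_a-\zeta_b|}=0 .
\]
\end{lemma}

\begin{proof}
(a) Given $z_0$, choose a length $\ell$ and a disc around $z_0$ such that the mean of $\ell^{-1}\sup_z\ln\|T_{(0,\ell]}\|$ is at most $L_1(z_0)+\epsilon$. Split the product into blocks of length $\ell$ and apply Hoeffding's inequality. Conclude by a finite cover and continuity of $L_1$. The same works for $\wedge^2$.

(b) By Lemmas \ref{poly} and \ref{lyap}, almost surely $n^{-1}\ln|q_x(z)|\to\xi U^\nu(z)$ for almost every $z$. These functions are subharmonic and locally bounded above, so they converge in $L^1_{\rm loc}$, and so do their Laplacians as distributions. Jensen's formula and (a) give
\[
\limsup\frac1n\sum_{q_x(\zeta)=0}\ln^+\frac{|\zeta|}R\le\xi\int\ln^+\frac{|z|}R\,d\nu ,
\]
which is the uniform integrability. The case of $p_x$ is the same.

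(c) We first check that $D_\ell=\operatorname{Disc}(p_\ell q_\ell)\not\equiv0$ for even $\ell$, taking the field constant and nonzero.

If all $K_y$ vanish, $H_\ell$ is a scalar Jacobi matrix on the path $a_1,b_1,\dots,a_\ell,b_\ell$. Its eigenvalues are simple and nonzero, so no eigenvector vanishes at $b_1$ or $a_\ell$. This persists for small nonzero $K_y$. The $(1,\ell)$ block of $(z-H_\ell)^{-1}$ is $(A_\ell\Phi_{\ell+1})^{-1}$, so its $(b_1,a_\ell)$ entry is a constant multiple of $q_\ell/p_\ell$. All its residues are nonzero, and so $p_\ell$ and $q_\ell$ are coprime.

If instead $J_1=K_2=J_3=\dots\to\infty$, the recursion for the first column of $\Phi$ decouples. Then $q_\ell$ tends to the characteristic polynomial of the Jacobi matrix with off-diagonal entries $K_1,J_2,K_3,\dots$, which has simple zeros. Thus the two discriminants and the resultant are nonzero Laurent polynomials, and so is $D_\ell$.

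The degree of $D_x$ in each coupling is $O(x)$. Cut the chain at every $\ell$th bond and apply Lemma \ref{poly} to the constant term in the cut couplings. That term is the product of the discriminants of independent blocks and of their mutual resultants. Let $\mu_\ell$ be the expected zero counting measure of $p_\ell q_\ell$, divided by $\ell$. We obtain
\[
\liminf x^{-2}\,\E\ln|D_x|\ge\int U^{\mu_\ell}d\mu_\ell-C/\ell .
\]
By Lemma \ref{lyap} and Fatou's lemma, the lower limit of the right side as $\ell\to\infty$ is at least $-\cE(N+\nu)$. Since $\operatorname{Var}\ln|D_x|=O(x^3)$, almost surely
\[
\liminf x^{-2}\sum_{a\ne b}\ln|\zeta_a-\zeta_b|\ge-\cE(N+\nu).
\]
By (b), the same sum with $\ln\max(|\zeta_a-\zeta_b|,\delta)$ converges, and its limit tends to $-\cE(N+\nu)$ as $\delta\to0$. Subtraction proves (c).
\end{proof}

We can now write the sum over charges. Let $\lambda_1,\dots,\lambda_{2n}$ be the eigenvalues of $H_n$, and $z_1,\dots,z_n$ the zeros of $q_n$. Put
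\[
m(z)=-\frac{g_n(z)}{f_n(z)}=\sum_j\frac{r_j}{z-z_j}.
\]
Here $r_j\ne0$, because $p_n(z_j)\ne0$. A normalized eigenvector obeys $\Phi_{n+1}(\lambda_i)\psi_i(1)=0$, so we may write $\psi_i(1)=\sqrt{w_i}\,(m(\lambda_i),1)$ with $0<w_i\le1$.

For $k\le n$ let $\cM$ be the $2n\times2k$ matrix with rows
\[
\sqrt{w_i}\,e^{s\lambda_i/2}\bigl(\lambda_i^l\,m(\lambda_i),\ \lambda_i^l\bigr)_{0\le l<k}.
\]
Its columns are the vectors $e^{sH_n/2}H_n^le$ in the eigenbasis, with $e$ a basis vector at the first site. The vectors $H_n^le$ are block triangular with respect to the sites. If $P_k$ projects onto the first $k$ sites, it follows that
\begin{equation}\label{gram}
\det\cM^*\cM=\det(P_ke^{sH_n}P_k)\prod_{y<k}|J_yK_y|^{2(k-y)} .
\end{equation}

Since $\lambda^lm(\lambda)-\sum_jr_jz_j^l/(\lambda-z_j)$ is a polynomial of degree less than $l$, column operations replace the first term by the second. Apply the Cauchy--Binet formula twice and evaluate the resulting Cauchy--Vandermonde determinant. With $\Delta$ the Vandermonde product, this gives
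\begin{equation}\label{gas}
\det\cM^*\cM=\sum_{|I|=2k}\Delta(\lambda_I)^2\prod_{i\in I}w_ie^{s\lambda_i}\,\Bigl|\sum_{|Z|=k}\Theta(I,Z)\Bigr|^2,
\end{equation}
where
\[
\Theta(I,Z)=\Delta(z_Z)^2\prod_{j\in Z}t_j,\qquad t_j=\frac{r_j}{\prod_{i\in I}(\lambda_i-z_j)} .
\]
Let $W(I,Z)$ be the $I$th term of \eqref{gas} with only the summand $Z$ kept. Put $X_i=-n^{-1}\ln w_i$ and $Y_j=-n^{-1}\ln|r_j|$. If $s=\theta n$ and the counting measures of $\lambda_I$ and $z_Z$ tend to $\phi_1N$ and $\phi_2\nu$, then Lemma \ref{zeros}(b,c) gives
\begin{multline}\label{term}
n^{-2}\ln W(I,Z)=\theta\int E\phi_1\,dN-\frac1n\sum_{i\in I}X_i-\frac2n\sum_{j\in Z}Y_j\\
-\cE(\phi_1N-\phi_2\nu)-\cE(\phi_2\nu)+o(1).
\end{multline}

\begin{lemma}\label{weights}
Almost surely the counting measures of $(\lambda_i,X_i)$ and $(z_j,Y_j)$ tend to the images of $N(dE)\,d\xi$ and $\nu(dz)\,d\xi$, $0\le\xi\le1$, under
\[
(E,\xi)\mapsto(E,2\xi L_2(E)),\qquad(z,\xi)\mapsto(z,\xi\gamma(z)).
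\]
The $X_i$ and $Y_j$ are uniformly integrable.
\end{lemma}

\begin{proof}
We prove a one-sided bound and then use a sum rule. We have $X_i\ge0$. The negative parts of the $Y_j$ are uniformly integrable, by Lemma \ref{zeros}(b,c) and the bound $|r_j|\le e^{Cn}(1+|z_j|)^n/|q_n'(z_j)|$.

Fix a rational $\xi<1$. We have $\psi_i(1)=\Phi_{x+1}(\lambda_i)^{-1}\psi_i(x+1)$. Also $f_xg_n-g_xf_n$ is the $2\times2$ minor obtained by applying the covectors $e_1^T$ and $e_1^TT_{(x,n]}$ to the first two columns of $T_{(0,x]}$. Hence, with the matrices evaluated at $\lambda_i$ and $z_j$ respectively,
\begin{equation}\label{wr}
\sqrt{w_i}\le\frac{\|T_{(0,x]}\|}{|\det\Phi_{x+1}(\lambda_i)|},\qquad
|r_j|\le\frac{\|T_{(x,n]}\|\,\|{\wedge^2}T_{(0,x]}\|}{|f_x(z_j)f_n'(z_j)|}.
\end{equation}

Fix $\eta>0$ and call $z_j$ \emph{close} if it lies within $e^{-\eta n}$ of a zero of $q_x$. By Lemma \ref{zeros}(c), only $o(n)$ of the $z_j$ have another one within $2e^{-\eta n}$. The remaining close points inject into the zeros of $q_x$. So every limit of the counting measure of the close points is at most $\xi\nu$.

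For two finite sets in the plane, the number of mixed pairs at distance less than $t$ is at most a constant times the number of such pairs within the two sets, diagonal pairs included. (Count in a square grid of side $t/2$.) Integrate this against $dt/t$ over $[e^{-\eta n},\delta]$ and use Lemma \ref{zeros}(c). For small $\delta$,
\[
\limsup\frac1{n^2}\sum_{z_j\text{ not close}}\ \sum_{q_x(\zeta)=0}\ln^+\frac\delta{|z_j-\zeta|}\le C\eta .
\]
Combine this with Lemma \ref{zeros}(b,c). On a compact subset of $\mathbb C\setminus\{0\}$, all but $O(\sqrt\eta\,n)$ of the points that are not close satisfy
\[
\ln|f_x(z_j)|\ge xL_1(z_j)-2\sqrt\eta\,n,\qquad\ln|f_n'(z_j)|\ge nL_1(z_j)-\sqrt\eta\,n .
\]
For these points, \eqref{wr} and Lemma \ref{zeros}(a) give $Y_j\ge\xi\gamma(z_j)-4\sqrt\eta$.

Let $\eta\to0$. In any subsequential limit on $\mathbb C\times(-\infty,\infty]$, the conditional probability of $Y<\xi\gamma(z)$ given $z$ is at most $\xi$, for every rational $\xi$. So $Y$ stochastically dominates the uniform law on $[0,\gamma(z)]$. The same argument with $p_x$ shows that $X$ dominates the uniform law on $[0,2L_2(E)]$.

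Now take $k=n$ and $s=0$. Then \eqref{gas} has a single term, and by \eqref{gram} its logarithm is $2cn^2+o(n^2)$. From \eqref{term} and \eqref{null},
\[
\frac1n\sum_iX_i+\frac2n\sum_jY_j\to\int L_2\,dN+\int\gamma\,d\nu .
\]
This is exactly the value given by the two uniform laws. By Fatou's lemma both dominations are equalities and no part of the mean is lost in the limit, which proves the lemma.
\end{proof}

It remains to exclude cancellation in the inner sum of \eqref{gas}.

\begin{lemma}\label{nocancel}
Let $k=n/2$ and $s=\theta n$. Almost surely
\[
\ln\det\cM^*\cM=\max_{I,Z}\ln W(I,Z)+o(n^2).
\]
\end{lemma}

\begin{proof}
The upper bound holds because \eqref{gas} expands into at most $2^{4n}$ terms. For the lower bound let $(I,Z_0)$ be a maximizer. We show that, apart from a small set $\cB$ of indices, the choice of $Z_0$ is rigid. Put
\[
y_j=\frac1n\ln|t_j|+\frac2n\sum_{a\in Z_0\setminus\{j\}}\ln|z_j-z_a| .
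\]
Let $\ell_a$, $a\in Z_0$, be the Lagrange polynomials for the nodes in $Z_0$, and set $\Gamma_{ba}=\ell_a(z_b)\sqrt{t_b}/\sqrt{t_a}$ for $b\notin Z_0$. Then
\[
\frac{\Theta(I,Z)}{\Theta(I,Z_0)}=\bigl(\det\Gamma_{Z\setminus Z_0,\,Z_0\setminus Z}\bigr)^2,\qquad
|\Gamma_{ba}|^2=\frac{e^{n(y_b-y_a)}}{|z_a-z_b|^2}.
\]
Maximality gives $|\Gamma_{ba}|\le1$. Let $y_*$ be the least $y_a$ with $a\in Z_0$ and $|z_a|\le n$. Then $y_b\le y_*+o(1)$ for all $b\notin Z_0$ with $|z_b|\le n$.

Fix $\eta>0$. Let $\cB$ consist of the indices $j$ for which $|z_j|>n$, or another zero lies within $e^{-\eta n/2}$ of $z_j$, or $|y_j-y_*|\le\eta$. The first two conditions involve $o(n)$ indices. For the third, truncate all distances in the definition of $y_j$ from below at $\delta$. This replaces $y_j$ by $-Y_j+V_n(z_j)$, where $V_n$ is $C/\delta$-Lipschitz, and by Lemma \ref{zeros}(c) the mean error is small for small $\delta$. Along subsequences $V_n-y_*$ converges locally uniformly, or tends to $\pm\infty$. Lemma \ref{weights} therefore gives
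\begin{equation}\label{small}
\limsup\frac{|\cB|}n\le\int\min\Bigl(1,\frac{4\eta}{\gamma}\Bigr)d\nu .
\end{equation}
The right side tends to $0$ with $\eta$, because $\gamma>0$ $\nu$-almost everywhere.

Let $\Gamma'$ be the submatrix of $\Gamma$ with both indices outside $\cB$. For large $n$ its entries satisfy $|\Gamma_{ba}|^2\le e^{-\eta n}$, so
\begin{equation}\label{frozen}
\sum_{Z:\ Z\cap\cB=Z_0\cap\cB}\Theta(I,Z)=\Theta(I,Z_0)\det(1+\Gamma'^T\Gamma')=\Theta(I,Z_0)(1+o(1)).
\end{equation}
Replace $r_j$ by $r_je^{i\vartheta_j}$ in $m$ for $j\in\cB$, keeping all other data, and call the resulting matrix $\cM_\vartheta$. The identity \eqref{gas} remains valid. Averaging it over the phases and using \eqref{frozen}, we find $\vartheta$ with
\[
\det\cM_\vartheta^*\cM_\vartheta\ge(1-o(1))\,W(I,Z_0).
\]

Finally we compare $\cM_\vartheta$ with $\cM$. After the column operations used above, $\cM_\vartheta=\cM+\sum_{j\in\cB}R_j$, where $R_j$ has rank one and
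\[
\|R_j\|\le e^{Cn}|r_j|(1+|z_j|)^n/\min_i|\lambda_i-z_j| .
\]
The least singular value of $\cM$ is at least $e^{-Cn}$. Indeed, the site basis is expressed through the vectors $H_n^le$ by the coefficients of the polynomials $\Phi_y$, and these are at most $e^{Cn}$. Expanding the top exterior power in the $R_j$ gives
\[
\det\cM_\vartheta^*\cM_\vartheta\le\det\cM^*\cM\,\prod_{j\in\cB}\bigl(1+e^{Cn}\|R_j\|\bigr)^2 .
\]
The quantities $n^{-1}\ln(1+e^{Cn}\|R_j\|)$ are uniformly integrable, by Lemmas \ref{zeros} and \ref{weights}. By \eqref{small}, the logarithm of the product is an arbitrarily small multiple of $n^2$ when $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Take $k=n/2$ and $s=\theta n$ with rational $0<\theta\le1/C_0$. The possible limits in \eqref{term} are the functions $0\le\phi_1,\phi_2\le1$ with $\int\phi_1dN=1$ and $\int\phi_2d\nu=\frac12$. By Lemma \ref{weights},
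\[
\liminf\Bigl(\frac1n\sum_{i\in I}X_i+\frac2n\sum_{j\in Z}Y_j\Bigr)\ge\int L_2\phi_1^2\,dN+\int\gamma\phi_2^2\,d\nu .
\]
Equality is attained by subsets approximating the regions $\xi<\phi_1(E)$ and $\xi<\phi_2(z)$, adjusted by $o(n)$ points to have the right cardinalities. Hence
\[
n^{-2}\max\ln W\to\sup\Bigl\{\theta\int E\phi_1\,dN-\cQ(\phi_1,\phi_2)\Bigr\}.
\]
Substitute $\phi_1=\frac12+\theta\varphi$ and $\phi_2=\frac12+\theta\chi$. By \eqref{null} and $\int E\,dN=0$, the supremum equals $c/2+\theta^2\cA_\theta$. Here $\cA_\theta$ is \eqref{A} with the extra restriction $|\varphi|,|\chi|\le1/(2\theta)$. It is finite, and the choice $\varphi=\epsilon E$, $\chi=0$ shows that it is positive.

The logarithm of the product in \eqref{gram} is $cn^2/2+o(n^2)$. Lemmas \ref{temp} and \ref{nocancel} now give $s^{-2}\ln G(s)\to\cA_\theta$ along $s=\theta n$, for all $\beta$ at once. The function $\ln G$ is convex, hence eventually increasing, and the ratios of consecutive values of $s$ tend to $1$. So the limit holds along all real $s$. In particular $\cA_\theta$ does not depend on $\theta$, and letting $\theta\to0$ gives $\cA_\theta=\cA$.

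Detailed balance gives $G(-s)=G(s-\beta)$. Thus $s^{-2}\ln G(\lambda s)\to\cA\lambda^2$ for every real $\lambda$. By the G\"artner--Ellis theorem \cite{DZ}, the variable $\omega/s$ under $S$ obeys a large deviation principle with speed $s^2$ and rate $u^2/(4\cA)$. This gives the second limit in \eqref{main}.
\end{proof}

For comparison we compute the constant of the uniform chain. At $\beta=0$ this case is covered by the exact solution \cite{CP}, and Lemma \ref{temp} extends it to every $\beta$. A short derivation uses the block Toda flow (see for example \cite{AT}).

Factor $e^{sH_n/2}=O\,\mathcal R$, with $O$ orthogonal, $\mathcal R$ block upper triangular, and $O^T\dot O$ having zero diagonal blocks. The blocks of $O^TH_nO$ satisfy
\[
\dot A_x=\tfrac12(A_xB_{x+1}-B_xA_x),\qquad\dot B_x=A_xA_x^T-A_{x-1}^TA_{x-1}.
\]
Moreover $(\ln\tau_n)''=\operatorname{tr}AA^T$ on the central bond, and $\ln\tau_n$ vanishes with its derivative at $s=0$. The solutions are uniformly bounded, so by Gronwall's inequality they tend to the translation-invariant solution as $n\to\infty$.

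Write $A=\Sigma+\frac v2\varepsilon$, where $\varepsilon=i\sigma^2$ and $\Sigma$ is symmetric and traceless. Then $\dot v\,\varepsilon=[\Sigma,B]$, $\dot\Sigma=\frac v2\varepsilon B$ and $\dot B=2v\varepsilon\Sigma$, so that $\ddot v=v(B^2-4\Sigma^2)$. Conservation of $\det A$ and of $\operatorname{tr}(B^2+2AA^T)$ gives $4\Sigma^2=4JK+v^2$ and $B^2=h^2+(J-K)^2-v^2$. Hence $\operatorname{tr}AA^T=2JK+v^2$, and Lemma \ref{temp} yields
\begin{gather}
\ln G(s)=JKs^2+\int_0^s(s-u)\,v(u)^2du+O(s),\label{clean}\\
\ddot v=v\bigl(h^2-4JK+(J-K)^2-2v^2\bigr),\qquad v(0)=K-J,\quad\dot v(0)=0 .\notag
\end{gather}
For $J=K$ we get $v=0$ and the constant $J^2$, in agreement with the known Gaussian $e^{-J^2t^2}$ of the isotropic chain at $h=\beta=0$ \cite{SJL}.

\begin{proof}[Proof of Theorem 2]
For $h=J+K$ the solution $v$ is constant, and \eqref{clean} gives $\frac12(J^2+K^2)$. The tail follows as in Theorem 1.

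The eigenvalues $w$ of the uniform transfer matrix at energy $E$ solve
\[
JKu^2+h^2u+h^2+(J-K)^2=E^2,\qquad u=w+w^{-1}.
\]
On the set $\mathcal O=\{E\in\mathbb R:\ 0<|E|<2h\}$ one root $u$ lies in $(-2,2)$ and the other is less than $-2$. So the uniform chain has $L_2=0$ there, and its eigenvalue of largest modulus is simple. Its density of states $N_0$ has a positive continuous density on $\mathcal O$, and Jensen's formula gives $U^{N_0}=L_1+\ln JK$.

Mark the quantities of the random chain by $\epsilon$. The simple dominant eigenvalue provides an invariant cone, so $L_1^\epsilon\to L_1$ locally uniformly on $\mathcal O$. Upper semicontinuity of $L_1+L_2$, together with $L_2^\epsilon\ge0$, then gives $L_2^\epsilon\to0$. Thus $U^{N_\epsilon}\to U^{N_0}$ locally uniformly on $\mathcal O$. Also $N_\epsilon\to N_0$ weakly, by convergence of moments.

Take $\chi=0$, and let $\varphi$ be odd, continuous and compactly supported in $\mathcal O$. It is admissible because $N_\epsilon$ is symmetric. Let $U_\delta$ denote the potential with distances truncated at $\delta$. The truncation changes $\cE(\varphi N_\epsilon)$ by at most
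\[
\|\varphi\|_\infty\int|\varphi|\,\bigl(U_\delta^{N_\epsilon}-U^{N_\epsilon}\bigr)\,dN_\epsilon ,
\]
which vanishes as $\epsilon\to0$ and then $\delta\to0$. Hence
\[
\liminf_{\epsilon\to0}\cA\ge\int E\,d\rho-\cE(\rho),\qquad\rho=\varphi N_0 .
\]
Let $\rho$ approach, through cutoffs, the measure $\frac h\pi\cos\alpha\,d\alpha$, where $E=2h\cos\alpha$ and $0<\alpha<\pi$. Its first moment is $h^2$. Its energy is $h^2/2$, by the expansion
\[
\ln|2\cos\alpha-2\cos\alpha'|=-\sum_{l\ge1}\frac2l\cos l\alpha\,\cos l\alpha' .
\]
Dominated convergence gives the bound $h^2/2=\frac12(J+K)^2$.
\end{proof}

In conclusion, the far wing of the local response of a random anisotropic XY chain is $\exp(-\omega^2/4\cA+o(\omega^2))$, with a non-random constant that is the same at all positive temperatures. By Theorem 2, this constant cannot in general be obtained by perturbing the formulas for the uniform chain. The result concerns the integrated tail at a fixed site of a typical sample. It does not cover the disorder-averaged line, zero temperature, or chains in which only the field is random.

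\end{document}
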